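\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\sla}[1]{\rlap{/}#1}
\newcommand{\lp}{\ell_+}
\newcommand{\kb}{\bar k}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf Identification of supersymmetric couplings through
$e^-e^+\to\gamma\gamma,\ Z\gamma,\ ZZ$}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
{\bf Abstract}
\end{center}
The single Sudakov logarithm in $e^-e^+\to\gamma\gamma,\ Z\gamma,\ ZZ$ is
known to separate the Minimal Supersymmetric Standard Model (MSSM) from the
Standard Model (SM). We show that the angular distributions of these processes
separate the electron couplings of the MSSM from those of every other
renormalizable theory with conventional charges. The high energy one loop
amplitudes for transverse bosons of opposite helicity are given for an
arbitrary gauge group and arbitrary fermions and scalars. Apart from mass
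dependent terms of a fixed form, they depend on the moments, up to second
order, of two positive charge distributions. The cross sections determine all
twelve moments for each electron helicity. If these take their MSSM values,
the Yukawa vertices of the electron must have the charges and total strengths
of the bino--slepton and wino--slepton vertices. For $e_L$ this requires
electric charges in $\mathbb Z/3$ and weak isospins in $\mathbb Z/2$, and the
assumption cannot be dropped. A stability bound is proved. We also construct a
non-supersymmetric theory that has the logarithms, the helicity conservation
and the supersimplicity of the MSSM in these processes, and is nevertheless
distinguished by the new test.

\section{Introduction}

Virtual corrections at energies above all masses carry information on the
dynamics which does not depend on the spectrum. For
\begin{equation}
e^-e^+\to\gamma\gamma,\ Z\gamma,\ ZZ \label{proc}
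\end{equation}
this was worked out by Gounaris, Layssac and Renard \cite{GLR}. They found that
the electron line multiplies the transverse amplitudes by a correction
proportional to $3\ln s-\ln^2s$ in the SM, and to $2\ln s-\ln^2s$ in the MSSM.
They proposed this as a model independent way to tell the two theories apart.

Later work has gone in two directions. The first is to higher orders. The one
loop logarithms \cite{DP} have been exponentiated in the MSSM at subleading
accuracy \cite{BMRTV}. In the SM they have been resummed with effective field
theory \cite{CFKM1,CFKM2,FMCK}, and automated at two loops \cite{LM}. The
second direction is to further properties of supersymmetric amplitudes. The
helicity violating ones vanish at high energy \cite{HC}. The helicity
conserving ones are ``supersimple'': they contain only Sudakov logarithms and
the forms $\ln^2r+\pi^2$, where $r$ is a ratio of Mandelstam variables
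\cite{SS}.

Each of these signatures is a consequence of supersymmetry, and none has been
shown to imply it. The change from 3 to 2, for instance, is produced by any
Yukawa coupling of the electron that has the right size. The established test
of the equality of gauge and gaugino couplings relies instead on producing and
identifying the superpartners \cite{CFP}.

The aim of this paper is to prove a converse for the processes (\ref{proc}). We
let the theory range over all renormalizable extensions of the SM, including
those with new gauge bosons, and find exactly what the asymptotic one loop cross
sections determine (Theorem 1). We then show that the MSSM values of these
quantities fix the charges and strengths of all the gauge and Yukawa vertices of
the electron (Theorem 2). To our knowledge both statements are new.

Two published results are used as input: the one loop factorization of mass
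effects \cite{CFKM1,CFKM2}, and the massless vector exchange diagrams of
\cite{FMCK}. The Yukawa diagrams are computed here. The individual loop
functions are of the kind familiar from QCD helicity amplitudes \cite{QCD}, and
no novelty is claimed for them. The idea that an extremal point of a convex cone
identifies the particle content comes from the study of positivity bounds on
low energy coefficients \cite{ZZ}.

Section 2 defines the theories and the observables, and Section 3 gives the
amplitudes. The two theorems are proved in Section 4. Section 5 contains
examples and Section 6 the conclusions. The Yukawa diagrams are evaluated in
Appendix A, and the vector ones in Appendix B.

\section{Kinematics and observable quantities}

We consider $e^-(l)+e^+(l')\to a(p)+b(p')$, where $a,b\in\{\gamma,Z\}$ are
transverse. The electron is massless and has a definite helicity ($e_L$ or
$e_R$), and the positron has the opposite one. Only bosons of opposite helicity
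have an asymptotic Born amplitude, so only they contribute to the one loop cross
section. We call $a$ the boson whose helicity has the same sign as that of the
electron, and set $t=(l-p)^2$, $u=(l-p')^2$. We use
\begin{align}
&x=\frac tu,\qquad l_t=\ln\frac{-t}{s},\qquad l_u=\ln\frac{-u}{s},\qquad
L=\ln\frac{s}{M^2},\nonumber\\
&\lp=l_t+l_u,\qquad \tau=\frac{t\,l_t+u\,l_u}{t+u},
\end{align}
where $M$ is an arbitrary reference mass. Terms that vanish as a power of the
masses at fixed angle are dropped throughout.

\medskip\noindent{\bf The theories}\\
We allow any perturbative, renormalizable, spontaneously broken gauge theory
with fields of spin at most one. All its masses are taken small compared with
$\sqrt{-t}$ and $\sqrt{-u}$. Let $T^A$ be its Hermitian generators, with the
couplings included. The generators $T_\gamma$ and $T_Z$ of the tree level photon
and $Z$ commute, so all fields may be labelled by their eigenvalues. We write
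these as
\begin{equation}
k_\gamma=e\,k_Q,\qquad k_Z=\frac{e}{s_Wc_W}\,(c_W^2k_3-s_W^2k_Y),\qquad
k_Q=k_3+k_Y ,\label{charges}
\end{equation}
and call $k=(k_3,k_Y)$ the charge of the field.

The only requirement is that the electron state $|e\rangle$ has its SM charge,
\begin{equation}
q=(-\tfrac12,-\tfrac12)\ \ \mbox{for } e_L,\qquad q=(0,-1)\ \ \mbox{for } e_R .
\end{equation}
In particular it is an eigenstate of $T_Z$. This is already tested at Born
level. By (\ref{born}) below, the $Z\gamma$ and $ZZ$ amplitudes measure
$\langle T_Z\rangle$ and $\langle T_Z^2\rangle$, and they have their SM values
only if the variance of $T_Z$ vanishes.

\medskip\noindent{\bf Observables}\\
Let $\sigma_{ab}(\theta)$ be the differential cross section for a given electron
helicity, summed over the transverse helicities of the bosons. We define the one
loop quantity $\Delta_{ab}$ by
\begin{equation}
\frac{\sigma_{ab}(\theta)+\sigma_{ab}(\pi-\theta)}{2\,\sigma^{\rm Born}_{ab}(\theta)}
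=1+\frac{2\Delta_{ab}}{q_aq_b}.\label{Delta}
\end{equation}
The symmetrization matters only for $Z\gamma$. We shall never use the part of
$\Delta_{ab}$ that is independent of $\theta$. The overall normalization and the
soft photon factor, which involves only the beams, therefore play no role.

\section{The Born and 1-loop amplitudes}

\subsection{The Born terms and the charge distributions}

For any two generators the asymptotic Born amplitude is
\begin{equation}
F^{\rm Born}=A_0\,\frac{u\,\langle e|T^BT^A|e\rangle+t\,\langle e|T^AT^B|e\rangle}{t+u},
\qquad |A_0|^2=\frac{4u}{t}.\label{born}
\end{equation}
For $A=a$ and $B=b$ it equals $A_0q_aq_b$.

At one loop the electron can split into a vector boson and a fermion, or into a
fermion and a scalar. We record the strengths of these vertices in two
non-negative functions of the charge. The first is
\begin{equation}
\nu_V(k)=\frac1{16\pi^2}\sum_A\big\|\,\Pi_{q-k}\,T^A|e\rangle\big\|^2 ,
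\end{equation}
where $\Pi_{q-k}$ projects on fermions of charge $q-k$. Thus $k$ is the charge of
the emitted \emph{vector boson}. The second is
\begin{equation}
\nu_S(k)=\frac1{32\pi^2}\sum|\lambda|^2 .
\end{equation}
Here the sum runs over the Yukawa vertices $e\to F+S$, of coupling $\lambda$ and
with canonically normalized fields, in which the \emph{fermion} $F$ has charge
$k$. In both cases the other particle has charge $\kb=q-k$.

The moments of $\nu_V$ are
\begin{equation}
v_0=\sum_k\nu_V(k),\qquad v_a=\sum_k\nu_V(k)\,k_a,\qquad
v_{ab}=\sum_k\nu_V(k)\,k_ak_b ,
\end{equation}
and those of $\nu_S$ are called $y_0$, $y_a$, $y_{ab}$. These are twelve numbers
for each electron helicity. By (\ref{charges}) they are equivalent to the moments
in the variables $k_3$ and $k_Y$.

\subsection{The massless loops}

At leading power the one loop amplitude is the sum of a hard part and a mass
dependent part \cite{CFKM1,CFKM2}:
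\begin{equation}
F_{ab}=A_0\,\big[\,q_aq_b+f_{ab}+r_{ab}\,\big].\label{amp}
\end{equation}
The hard part $f_{ab}$ is the finite part, in the $\overline{\rm MS}$ scheme at
the scale $\mu=M$, of the diagrams of the unbroken massless theory.

The final state has angular momentum $\pm2$ along its axis. Every diagram with a
single boson in the $s$ channel therefore vanishes. This removes all the closed
matter loops, apart from self-energies of external lines, which are scaleless.
What remains is one vector loop or one Yukawa loop on the electron line, with
the two external bosons attached in all possible ways.

Each attachment gives a factor $k$, $\kb$ or $q$. Each diagram is then a
polynomial of degree at most two in $k$, weighted by $\nu_V$ or $\nu_S$. The sum,
computed in the Appendices, is
\begin{align}
f_{ab}={}&v_0\,q_aq_b\,G_0+(q_av_b+v_aq_b)\,G_1+v_{ab}\,G_2\nonumber\\
&+y_0\,q_aq_b\,S_0+(q_ay_b+y_aq_b)\,S_1+y_{ab}\,S_2 .\label{f}
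\end{align}
In terms of
\begin{equation}
B_z=(l_z+i\pi)^2+\pi^2\quad(z=t,u),\qquad R=2x\,(l_t+i\pi)+x(1+x)B_t ,
\end{equation}
the six functions are
\begin{align}
G_0&=-(L-i\pi)^2+3(L+l_t)+(1+x)B_t+B_u+R-7+\frac{\pi^2}{6},\nonumber\\
G_1&=-(L+\lp+i\pi)^2-xB_t-R-\frac{5\pi^2}{6},\nonumber\\
G_2&=4L(\tau+i\pi)+4i\pi(\lp-\tau)+4l_tl_u+3xB_t ,\label{G}\\[0.2cm]
S_0&=2-L-l_t-R,\qquad\quad S_1=R,\qquad\quad S_2=-xB_t .\label{S}
\end{align}

\subsection{The mass dependent terms}

We need only the form of $r_{ab}$. According to \cite{CFKM1,CFKM2} it consists
of collinear and soft terms, both acting on Born amplitudes.
\begin{itemize}
\item Each external leg has a collinear factor. This is a matrix on the fields
of the same helicity. It is linear in $L$ and independent of $\theta$. The
Yukawa couplings enter only through its constant wave function part.
\item Each pair of legs $i,j$ has a soft term proportional to
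\[
\sum_A I_i^AI_j^A\,\ln\frac{m_A^2}{M^2}\,\ln\frac{-s_{ij}}{s} .
\]
The sum runs over vector mass eigenstates, $I^A_i$ is the generator acting on
leg $i$, and $s_{ij}=s,t$ or $u$. Massless vectors are given a regulator mass.
\end{itemize}
These references write the terms out for $SU(2)$ and for the SM. The one loop
graphs involve the theory only through its generators and masses, so the form
is the same for any gauge group.

Consider first the collinear terms. If the electron is replaced by another
fermion $E$, the Born amplitude is proportional to $q_aq_b\langle e|E\rangle=0$.
If the boson $a$ is replaced by a vector $A$, eq.~(\ref{born}) gives
$A_0\,q_b\langle e|T^A|e\rangle$. Hence the collinear terms in $r_{ab}$ are
independent of $\theta$.

A soft term is one of $l_t$, $l_u$, $-i\pi$, multiplied by an amplitude of the
form (\ref{born}), that is by a combination of $t/(t+u)$ and $u/(t+u)$. The sum
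of the soft terms is invariant under the simultaneous exchange
$a\leftrightarrow b$, $t\leftrightarrow u$. Its part symmetric in $a,b$ is
therefore a combination of $1$, $\lp$ and $\tau$. We conclude that
\begin{equation}
\tfrac12\,\Re(r_{ab}+r_{ba})=c_0+c_1L+c_2\lp+c_3\tau .\label{r}
\end{equation}
The constants $c_i$ depend on the channel and on the masses. Only vector boson
masses enter $c_1$, $c_2$ and $c_3$. From (\ref{Delta}) and (\ref{amp}),
\begin{equation}
\Delta_{ab}=\frac{u^2\,\Re f_{ab}(t,u)+t^2\,\Re f_{ab}(u,t)}{t^2+u^2}
+c_0+c_1L+c_2\lp+c_3\tau .\label{master}
\end{equation}

\subsection{The SM and MSSM cases}

Let $a_1=g'^2/16\pi^2$ and $a_2=g^2/16\pi^2$, and let $\delta_k$ be the unit
weight at $k$. Photon, $Z$ and $W$ emission give $\nu_V=\nu_*$, with
\begin{equation}
\nu_*=a_1\,\delta_{(0,0)}\ \ \mbox{for } e_R,\qquad
\nu_*=\frac{a_1+a_2}{4}\,\delta_{(0,0)}+\frac{a_2}{2}\,\delta_{(-1,0)}\ \
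\mbox{for } e_L .\label{nustar}
\end{equation}
A gaugino has the charge of its gauge boson, and its coupling is larger by
$\sqrt2$. Hence
\begin{equation}
\mbox{SM:}\quad \nu_V=\nu_*,\ \ \nu_S=0;\qquad\qquad
\mbox{MSSM:}\quad \nu_V=\nu_S=\nu_* .
\end{equation}
For example, for $e_L^-e^+\to\gamma\gamma$ the terms of $\Re f$ that grow with
energy are
\begin{equation}
\frac{\Re f_{\gamma\gamma}}{e^2}\simeq\frac{a_1+3a_2}{4}\,(NL-L^2)-a_2L^2
-2a_2L\,(\lp-\tau),
\end{equation}
with $N=3$ in the SM and $N=2$ in the MSSM. This is the result of \cite{GLR}.
Eq.~(\ref{S}) shows that their signature measures the single number $y_0$.

In the MSSM the function $R$ cancels in each sum $G_i+S_i$, which is
supersimplicity. The non-constant terms of $G_0$ and $G_0+S_0$ are the crossed
forms of the corresponding SM and MSSM terms found for $ug\to dW$ in \cite{SS}.

\section{Asymptotic signature of supersymmetry}

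We call two theories \emph{asymptotically equivalent}, for a given electron
helicity, if in each of the three channels their $\Delta_{ab}$ differ by
\begin{equation}
c(s)+c_2\lp+c_3\tau ,\label{equiv}
\end{equation}
with any function $c(s)$ and any constants $c_2,c_3$. This discards every term
that can depend on a mass. It is therefore a weaker condition than equality of
the cross sections.

\subsection{What the cross sections determine}

{\bf Theorem 1.} {\it Two theories are asymptotically equivalent if and only if
they have the same twelve moments.}

\medskip\noindent{\it Proof.} The ``if'' part follows from (\ref{f}) and
(\ref{master}). For the converse, fix a channel and write
\begin{align*}
V_0&=v_0q_aq_b,&V_1&=q_av_b+v_aq_b,&V_2&=v_{ab},\\
Y_0&=y_0q_aq_b,&Y_1&=q_ay_b+y_aq_b,&Y_2&=y_{ab}.
\end{align*}
Up to terms independent of $\theta$, eqs.~(\ref{f})--(\ref{S}) give
\begin{align}
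\Re f={}&L\,(4V_2\tau-2V_1\lp)+(V_0-V_1)(l_t^2+l_u^2)+(4V_2-2V_1)\,l_tl_u\nonumber\\
&+(3V_0-Y_0)\,l_t+\xi\,x\,l_t^2+\zeta\,\big[2x\,l_t+x(1+x)\,l_t^2\big],
\end{align}
where
\begin{equation}
\xi=V_0-V_1+3V_2-Y_2,\qquad \zeta=V_0-V_1-Y_0+Y_1 .\label{xizeta}
\end{equation}

The logarithms $l_t$ and $l_u$ have their branch points at different values of
$\cos\theta$. Their monomials are therefore linearly independent over the
rational functions of $\cos\theta$. So the coefficient of each monomial in
$(t^2+u^2)\Delta_{ab}$ is determined by the cross section. We need three of them:
\begin{align}
L\,l_t:\quad&(t^2+u^2)\Big[-2V_1+4V_2\,\frac{t}{t+u}\Big],\label{c1}\\
l_t^2:\quad&(V_0-V_1)(t^2+u^2)+\xi\,tu+\zeta\,t(t+u),\label{c2}\\
l_t:\quad&(3V_0-Y_0)\,u^2+2\zeta\,tu+(t^2+u^2)\Big[c_2+c_3\,\frac{t}{t+u}\Big].\label{c3}
\end{align}
A term (\ref{equiv}) changes only $c_2$ and $c_3$ in these expressions.

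Eq.~(\ref{c1}) gives $V_1$ and $V_2$. The three polynomials in (\ref{c2}) are
independent, so we obtain $V_0$, $\xi$ and $\zeta$. In (\ref{c3}) the pole at
$t=-u$ fixes $c_3$, the coefficient of $t^2$ then fixes $c_2$, and that of $u^2$
fixes $Y_0$. Eqs.~(\ref{xizeta}) now give $Y_1$ and $Y_2$.

Finally $q_\gamma$ and $q_Z$ are non-zero. The $\gamma\gamma$ and $ZZ$ channels
thus give all the moments except $v_{Z\gamma}$ and $y_{Z\gamma}$, and the
$Z\gamma$ channel gives these two. \hfill$\square$

\medskip
The energy dependence was used only in (\ref{c1}). If the vector couplings of the
electron are known, all six Yukawa moments follow from the angular distributions
at a single energy. This includes $y_0$, for which the method of \cite{GLR} needs
an energy scan.

\subsection{Uniqueness of the MSSM couplings}

A distribution is not in general fixed by its first few moments. The distribution
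$\nu_*$ is an exception, because it sits on the zeros of a non-negative quadratic
polynomial. For $e_L$ we shall use the following condition, which all known
particles satisfy.
\begin{itemize}
\item[(Q)] The charges on which $\nu_V$ and $\nu_S$ are non-zero have
$k_Q\in\mathbb Z/3$ and $k_3\in\mathbb Z/2$.
\end{itemize}

\noindent{\bf Theorem 2.} {\it
\begin{enumerate}
\item[(i)] A theory is asymptotically equivalent to the MSSM for $e_R$ if and
only if $\nu_V=\nu_S=\nu_*$.
\item[(ii)] If it is asymptotically equivalent to the MSSM for $e_L$, then
$\nu_V$ and $\nu_S$ are concentrated on $k_Y=0$. Under (Q), equivalence holds if
and only if $\nu_V=\nu_S=\nu_*$.
\item[(iii)] Assume (Q), and put $P(k)=k_Q(k_Q+1)+44\,k_Y^2$. For either
helicity, and for $\nu=\nu_V$ or $\nu_S$,
\begin{equation}
\sum_k|\nu-\nu_*|\le\Big|\sum_k(\nu-\nu_*)\Big|
+2\Big|\sum_k(\nu-\nu_*)\,k_Q\Big|+4\sum_k\nu P .\label{stab}
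\end{equation}
The right hand side depends only on the moments, and vanishes at their MSSM
values.
\end{enumerate}}

\noindent{\it Proof.} By Theorem 1, equivalence means that $\nu_V$ and $\nu_S$
both have the moments of $\nu_*$. Let $\nu$ be either of them.

For $e_R$ we get $\sum\nu\,(k_3^2+k_Y^2)=0$. Since $\nu\ge0$, it is concentrated
at $k=0$, and its total weight is $a_1$. This proves (i). For $e_L$ we get
$\sum\nu\,k_Y^2=0$, which is the first statement of (ii). The second follows from
(iii).

To prove (iii), note that $P$ vanishes at $(0,0)$ and $(-1,0)$. We claim that at
every other charge allowed by (Q),
\begin{equation}
P(k)\ge\max(1,|k_Q|).\label{P}
\end{equation}
If $k_Y=0$, then $k_Q=k_3$ lies in both $\mathbb Z/3$ and $\mathbb Z/2$. It is an
integer other than $0$ and $-1$, and (\ref{P}) holds. If $k_Y\neq0$, then
$|k_Y|\ge1/6$ and $44k_Y^2\ge11/9$. On $\mathbb Z/3$ one has
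$k_Q(k_Q+1)\ge-2/9$, so $P\ge1$. Also $P-|k_Q|\ge(|k_Q|-1)^2+2/9>0$. This proves
the claim.

Let $\rho=\sum\nu P$. By (\ref{P}), the charges other than $(0,0)$ and $(-1,0)$
carry a total weight at most $\rho$, and contribute at most $\rho$ to
$\sum\nu|k_Q|$. Call $d_0$ and $d_1$ the two absolute values on the right of
(\ref{stab}). The first moment shows that $|\nu-\nu_*|\le d_1+\rho$ at $(-1,0)$.
The total weight then shows that $|\nu-\nu_*|\le d_0+d_1+2\rho$ at $(0,0)$. Adding
the three contributions gives (\ref{stab}). \hfill$\square$

\medskip
We now translate $\nu_V=\nu_S=\nu_*$ into a statement on the Lagrangian. Suppose
that $k_3$ and $k_Y$ belong to an $SU(2)\times U(1)$ subgroup under which $e_L$ is
in a doublet and $e_R$ is a singlet.

\medskip\noindent$\bullet$ \underline{Vector bosons.} The photon, $Z$ and $W$,
with their SM couplings, already saturate $\nu_*$. No other vector boson can
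couple to the electron.

\medskip\noindent$\bullet$ \underline{Yukawa vertices of $e_R$.} Every component
of the fermion multiplet takes part in the vertex, so this multiplet is a singlet
of zero hypercharge. The scalar is then a singlet of hypercharge $-1$, and
$\sum|\lambda|^2=2g'^2$.

\medskip\noindent$\bullet$ \underline{Yukawa vertices of $e_L$.} The isospins of
the fermion and of the scalar obey $j_S=j_F\pm\frac12$. Every pair of components
with $k_3+\kb_3=-\frac12$ has a non-zero Clebsch--Gordan coefficient. The
condition $k_3\in\{0,-1\}$ then leaves only $(j_F,j_S)=(0,\frac12)$ and
$(1,\frac12)$. A triplet vertex puts $2/3$ of its weight at $k_3=-1$. By
(\ref{nustar}), the triplets have total weight $3a_2/4$ and the singlets $a_1/4$.

\medskip
These are the quantum numbers and couplings of the bino, the wino and the
sleptons. The freedom that remains is to share each $|\lambda|^2$ among several
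copies of the same electroweak multiplets, which may carry quantum numbers of
other gauge factors.

\section{Illustrations}

\noindent\underline{\bf Other supersymmetric theories}\\
Take any softly broken $N=1$ theory with the electron in a chiral multiplet. The
gauginos contribute $\nu_V$ to $\nu_S$. A superpotential term $e\,\Phi_1\Phi_2$
contributes equal weights at $k$ and $\kb$, since either field can supply the
fermion. So $\nu_S-\nu_V$ is non-negative and symmetric about $q/2$. With
$d=y_0-v_0$, the observable moments must satisfy
\begin{equation}
d\ge0,\qquad y_a-v_a=\frac d2\,q_a,\qquad
\Big(y_{ab}-v_{ab}-\frac d4\,q_aq_b\Big)\ \mbox{positive semidefinite},
\label{susy}
\end{equation}
and $d=0$ forces $y_{ab}=v_{ab}$. The middle relation is $\zeta=0$, the absence
of $R$ from (\ref{f}), and expresses supersimplicity. The conditions on the second
moments are additional tests of supersymmetry.

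\medskip\noindent\underline{\bf A theory that passes the earlier tests}\\
Keep the SM gauge group, and keep the wino--slepton vertex of $e_L$. Replace the
bino by a Dirac $SU(2)$ singlet $\chi$ of hypercharge 1. Couple each electron
chirality to $\chi$ and to $\chi^c$, through scalars of hypercharge $q_Y-1$ and
$q_Y+1$, with $|\lambda|^2=g'^2q_Y^2$ for each vertex. All the new fields are odd
under a $\mathbb Z_2$ symmetry. In $\nu_S$ this makes the replacement
\begin{equation}
a_1q_Y^2\,\delta_{(0,0)}\ \longrightarrow\
\tfrac12a_1q_Y^2\,\big[\delta_{(0,1)}+\delta_{(0,-1)}\big].
\end{equation}

The moments $y_0$ and $y_a$ are unchanged. So all the logarithms of $s$ are those
of the MSSM. The only new term in $f_{ab}$ is proportional to $xB_t$, so the
amplitudes are still supersimple.

Helicity conservation also holds at one loop. The amplitude for equal boson
helicities has no Born term, so only its hard part survives. The Yukawa
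contribution to it has the form $\sum\nu_S(k)H(k)$, where $H$ is a polynomial of
degree at most two. Now apply the supersymmetric Ward identities \cite{SWI} to a
$U(1)^2$ theory with a superpotential $e\,\Phi_1\Phi_2$ and arbitrary charges.
They give $H(k)+H(q-k)=0$ for all $k$, so $H$ has no quadratic part. The amplitude
thus depends on $\nu_S$ only through $y_0$ and $y_a$, and vanishes as it does in
the MSSM.

The theory is not supersymmetric, since $d=0$ while $y_{ab}\neq v_{ab}$. For
$e_R$, in each of the three channels, its cross section differs from that of the
MSSM by
\begin{equation}
\frac{\delta\sigma}{\sigma^{\rm Born}}=-2a_1\,\frac{tu\,(l_t^2+l_u^2)}{t^2+u^2}
+\mbox{constant},\label{imp}
\end{equation}
which is not of the form (\ref{equiv}).

\medskip\noindent\underline{\bf The need for condition (Q)}\\
Take $0<\omega\le2a_1/5$. Remove a weight $5\omega/8$ from the bino vertex of
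$e_L$, and $3\omega/8$ from its wino vertex. Add a Dirac doublet of zero
hypercharge, whose electric charges are $\pm\frac12$. Couple it to $e_L$ through a
singlet scalar with weight $5\omega/8$, and through a triplet scalar with weight
$3\omega/8$. The effect on $\nu_S$ is
\begin{equation}
\omega\big[\tfrac34\delta_{(0,0)}+\tfrac14\delta_{(-1,0)}\big]\ \longrightarrow\
\omega\big[\tfrac34\delta_{(-1/2,0)}+\tfrac14\delta_{(1/2,0)}\big].
\end{equation}
On both sides the moments in $k_3$ are $\omega$, $-\omega/4$ and $\omega/4$. The
new theory is asymptotically equivalent to the MSSM, so (Q) cannot be omitted from
Theorem 2(ii).

\section{Physics issues and conclusions}

We have obtained the asymptotic one loop cross sections for
$e^-e^+\to\gamma\gamma,\ Z\gamma,\ ZZ$ with transverse bosons in an arbitrary
renormalizable theory. Their mass independent content is exactly twelve charge
moments for each electron helicity.

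The known signatures of supersymmetry are blind to the second moments of the
Yukawa distribution, and a non-supersymmetric theory can reproduce all of them in
these processes. Once the second moments are included, the signature is unique.
With conventional charges, only gaugino--slepton vertices of supersymmetric total
strength give the MSSM angular distributions. No mass or mixing angle needs to be
known, and no polarization analysis among the transverse final states is required.

The result has three limitations.
\begin{itemize}
\item It identifies the couplings of the electron. Squarks and higgsinos do not
enter the moments, so it does not establish supersymmetry of the whole Lagrangian.
\item It holds at one loop and at leading power. An application to data would
have to subtract the power corrections and the higher order Sudakov terms.
\item The effects are small. Since $a_1\simeq8\times10^{-4}$, the term (\ref{imp})
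is at the permille level, and its variation over central angles is smaller still.
We make no claim that a planned collider can resolve it.
\end{itemize}
The theorems describe the information that these processes contain in principle.
They apply unchanged to muon beams, as long as the muon mass and its Higgs and
higgsino couplings are neglected.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: The Yukawa diagrams}

In the c.m.\ frame the two polarization vectors are equal, up to a phase, to one
null vector $n$ with $n\cdot p=n\cdot p'=0$. The two-boson vertex of the scalars
therefore drops out. Put $E=\bar v\,\sla n\,u$ and $\kappa=n\cdot l=-n\cdot l'$.

For $e_L$ one has $n^\mu\propto\langle p|\gamma^\mu|p']$ and
$\bar v\gamma^\mu u=\langle l'|\gamma^\mu|l]$. The Fierz identity then gives
$\kappa\,\bar v\,\sla p\,u=-tE/2$. The case of $e_R$ follows by parity.

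Let $K=p$ or $p'$ be the momentum of the boson attached first, and let
$K_1=l-K$. Put $z=K_1^2$, and let $\bar z$ be the other one of $t,u$. Then
\begin{equation}
\kappa\,\bar v\,\sla K\,u=\eta E,\qquad \eta=-t/2\ \ (K=p),\qquad
\eta=t/2\ \ (K=p') .
\end{equation}
Amplitudes are given in units of $2\kappa E$, so that the two Born graphs are
$1/t$ and $1/u$. Loops are given per unit of $\nu_S$, in $D=4-2\epsilon$
dimensions. With this normalization the loop adds
\[
2\int\frac{d^Dr}{i\pi^{D/2}}\,\frac{\sla r}{r^2(P-r)^2}
\]
to the inverse propagator $\sla P$. The bosons are attached to it by minimal
substitution. We write $L_s=L-i\pi$, $L_z=L+l_z$ and $\Lambda_z=L_z-L_s$.

\medskip\noindent{\bf Self-energy and triangles}\\
The self-energy multiplies the Born graph by $-\Sigma(z)$, where
\begin{equation}
\Sigma(z)=2(1-\epsilon)\Gamma(\epsilon)\Big(\frac{-z}{M^2}\Big)^{-\epsilon}
\frac{\Gamma(1-\epsilon)^2}{\Gamma(3-2\epsilon)}\ \longrightarrow\ 2-L_z .
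\end{equation}
The arrow denotes the $\overline{\rm MS}$ finite part.

In a triangle the Feynman denominator is $-z\alpha_2\alpha_3$. For emission from
the scalar, the term quadratic in the loop momentum gives $\Gamma(\epsilon)$ and
the remaining term gives $-\epsilon\Gamma(\epsilon)$. For emission from the
fermion, the quadratic term gives $(1-\epsilon)\Gamma(\epsilon)$, and the rest
vanishes because $n^2=0$ and $2l\cdot K_1=z$. In both cases the Born graph is
multiplied by $+\Sigma(z)$, with the charge $\kb$ or $k$ in place of $q$. The
self-energy and the four triangles therefore add up to $q_aq_b\,\Sigma(z)/z$.

\medskip\noindent{\bf Boxes}\\
The boxes are finite. Their numerators are reduced with
\begin{align}
&\bar v\,\sla l\,\sla n\,\sla K_1u=\bar v\,\sla K_1\sla n\,\sla K_1u
=-\bar v\,\sla K_1\sla n\,\sla l'u=-\bar v\,\sla l\,\sla n\,\sla K\,u
=-(z+2\eta)E,\nonumber\\
&\bar v\,\sla l\,\sla n\,\sla l'u=-sE,\qquad
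\bar v\,\sla K\,\sla n\,\sla l'u=(\bar z-2\eta)E .
\end{align}
Put $X=-z$, $\bar X=-\bar z$ and $S=-s-i0$.

Suppose first that both bosons are attached to the scalar ($SS$) or both to the
fermion ($FF$). Let $\alpha_3$ be the Feynman parameter of the other line, and
$\alpha_2$ that of the propagator between the two bosons. The denominator is
$\mathcal D=\alpha_2\alpha_3X+\alpha_1\alpha_4S$, and
\begin{align}
b_{SS}&=-4\int\Big[\frac{\alpha_3}{\mathcal D}
-\eta\,\frac{\alpha_2\alpha_3^2}{\mathcal D^2}\Big]
=-4\,(J+\eta\,\partial_XJ),\\
b_{FF}&=2\int\frac{(z+2\eta)\,\alpha_2\alpha_3-2\eta\,\alpha_2\alpha_3^2}{\mathcal D^2}
=-2(z+2\eta)\,\partial_XI+4\eta\,\partial_XJ .
\end{align}
The integrals run over the simplex, and
\begin{equation}
I(X,S)=\int\frac1{\mathcal D}=\frac{\ln^2(X/S)+\pi^2}{2(X+S)},\qquad
J(X,S)=\int\frac{\alpha_3}{\mathcal D}=\frac{\ln(X/S)+S\,I}{2(X+S)} .
\end{equation}
These values follow from the substitution $\alpha_2=w\beta$,
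$\alpha_1=w(1-\beta)$, $\alpha_3=(1-w)\beta'$, $\alpha_4=(1-w)(1-\beta')$, which
factorizes the $w$ integral.

Suppose next that the boson $K$ is attached to the fermion and the other one to
the scalar. Let $\alpha_1,\alpha_2$ belong to the fermion line. Then
$\mathcal D=\alpha_2\alpha_3X+\alpha_1\alpha_4\bar X$, and
\begin{equation}
b_{FS}=-4\eta\int\frac{(\alpha_1+\alpha_2)(\alpha_2\alpha_3-\alpha_1\alpha_4)}{\mathcal D^2}
=2\eta\,(\partial_X-\partial_{\bar X})\,I(X,\bar X)=\frac{l_u-l_t}{u}
\end{equation}
for both choices of $K$. The other boxes are, for $K=p$ and $K=p'$ respectively,
\begin{align}
b_{SS}&=-\frac1u-\frac{(u-2s)\Lambda_t}{u^2}-\frac{s^2B_t}{u^3},&
b_{SS}&=\frac{\Lambda_u+1}{u},\nonumber\\
b_{FF}&=\frac1u+\frac{(t-s)\Lambda_t}{u^2}-\frac{stB_t}{u^3},&
b_{FF}&=\frac{\Lambda_u-1}{u}.
\end{align}

\medskip\noindent{\bf The sum}\\
Write $q=k+\kb$ in the self-energy and triangle terms, add the boxes, and divide
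by $1/t+1/u$. The result is
\[
\kb_a\kb_b\,S_{SS}+(k_a\kb_b+\kb_ak_b)\,S_{FS}+k_ak_b\,S_{FF},
\]
with
\begin{equation}
S_{SS}=2-L_t-R,\qquad S_{FS}=2-L_t,\qquad S_{FF}=2-L_t+R-xB_t .\label{Sprim}
\end{equation}
Setting $\kb=q-k$ gives $S_0=S_{SS}$, $S_1=S_{FS}-S_{SS}$ and
$S_2=S_{SS}+S_{FF}-2S_{FS}$. These are the functions (\ref{S}).

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: The vector diagrams}

The massless one loop diagrams for $f\bar f\to VV$ are given in Section III of
\cite{FMCK}, in terms of five Dirac structures. We use the labels of that paper,
whose momentum $p_4$ is our $p$. For the polarizations of Appendix A, and in the
same units, the structures are
\begin{equation}
\mathcal M_0=1,\qquad \mathcal M_1=0,\qquad \mathcal M_4=\mathcal M_5=\tfrac12,
\qquad \mathcal M_6=t/4 .
\end{equation}
The Born graph of \cite{FMCK} is then $-1/t$, so their overall sign is opposite to
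ours. A bar denotes a crossed graph, obtained by $t\leftrightarrow u$ and
$\mathcal M_6\to-\mathcal M_6$.

The topologies T2, T5 and T6 are proportional to $\mathcal M_1$ and vanish. In a
basis of charge eigenstates, the group factors of the others are sums over
$\nu_V(k)$ of
\begin{center}
\begin{tabular}{ccccccccc}
T1a&T1b&T1c&T1d&T3a&T3b&T4a&T4b&T7\\[0.1cm]
$-k_ak_b$&$-k_a\kb_b$&$\kb_a\kb_b$&$2k_ak_b$&$k_aq_b$&$\kb_aq_b$&$q_ak_b$&$q_a\kb_b$&$q_aq_b$
\end{tabular}
\end{center}
with $a\leftrightarrow b$ for the crossed graphs. T1d has no crossed graph. The
finite parts become
\begin{align}
t\,{\rm T1a}={}&-L_s^2-L_t^2+\frac{\pi^2}{3}+(1-x^3)B_t+2(1-x)L_t
+2x\Big(2+\frac ts\Big)L_s\nonumber\\
&-x(2x-3)\Lambda_t-4+\frac{4t}{s}-x,\nonumber\\
u\,\overline{\rm T1a}={}&-L_s^2-L_u^2+\frac{\pi^2}{3}
+\Big(1-\frac1x\Big)(B_u+2L_u)+\frac2x\Big(2+\frac us\Big)L_s\nonumber\\
&+\Big(\frac2x-3\Big)\Lambda_u-3+\frac{4u}{s},\nonumber\\
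{\rm T1b}=\overline{\rm T1b}={}&\Big(\frac1t+\frac1u\Big)
\Big(-2L_tL_u+\frac{5\pi^2}{4}+3L_t-6\Big)+\frac{L_t^2}{2t}+\frac{L_u^2}{2u},\nonumber\\
t\,{\rm T1c}={}&L_s^2-\frac{\pi^2}{6}-(1+x)^3B_t-x(2x+5)\Lambda_t-4L_t+8-x,\nonumber\\
u\,\overline{\rm T1c}={}&L_s^2-\frac{\pi^2}{6}-\Big(1+\frac1x\Big)B_u
+3\Lambda_u-4L_u+9,\nonumber\\
s\,{\rm T1d}={}&4-2L_s,\nonumber\\
t\,{\rm T3a}=t\,{\rm T4a}={}&\frac{L_t^2}{2}-\frac{\pi^2}{12}+1,\qquad
t\,{\rm T3b}=t\,{\rm T4b}=-t\,{\rm T7}=L_t-1 .
\end{align}
The crossed forms of the last line follow from $t\to u$.

Writing $q=k+\kb$ and dividing by $-(1/t+1/u)$, the sum is
\[
\kb_a\kb_b\,G_{FF}+(k_a\kb_b+\kb_ak_b)\,G_{VF}+k_ak_b\,G_{VV},
\]
with
\begin{align}
G_{FF}&=N_{FF}+3L_t-7+R+xB_t,\nonumber\\
G_{VF}&=N_{VF}+3L_t-7,\nonumber\\
G_{VV}&=N_{VV}+3L_t-7-R+2xB_t ,\label{Gprim}
\end{align}
and
\begin{align}
N_{FF}&=-L_s^2+\frac{\pi^2}{6}+B_t+B_u,\qquad\qquad
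N_{VF}=-2L_tL_u+\frac{4\pi^2}{3},\nonumber\\
N_{VV}&=-L_s^2+\frac{\pi^2}{2}-B_t-B_u
+\frac{2u\,(B_t-L_t^2)+2t\,(B_u-L_u^2)}{t+u}.
\end{align}
Then $G_0=G_{FF}$, $G_1=G_{VF}-G_{FF}$ and $G_2=G_{FF}+G_{VV}-2G_{VF}$ are the
functions (\ref{G}).

The two Appendices check each other. The exchange of a complete $N=2$ vector
multiplet adds two gauginos and one complex scalar to the vector. From
(\ref{Sprim}) and (\ref{Gprim}) the corresponding combinations are
\begin{align}
G_{FF}+2S_{SS}+S_{FF}&=N_{FF}-1,\nonumber\\
G_{VF}+3S_{FS}&=N_{VF}-1,\nonumber\\
G_{VV}+2S_{FF}+S_{SS}&=N_{VV}-1 .
\end{align}
All the bubble logarithms and all the poles in $u$ cancel. The common constant
$-1$ is the known difference between dimensional regularization and dimensional
reduction \cite{QCD}.

\begin{thebibliography}{99}
\bibitem{GLR} G.J. Gounaris, J. Layssac and F.M. Renard, hep-ph/0207273; see also
Phys. Rev. {\bf D67}, 013012 (2003), hep-ph/0211327.
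\bibitem{DP} A. Denner and S. Pozzorini, Eur. Phys. J. {\bf C18}, 461 (2001);
{\bf C21}, 63 (2001).
\bibitem{BMRTV} M. Beccaria, M. Melles, F.M. Renard, S. Trimarchi and
C. Verzegnassi, Int. J. Mod. Phys. {\bf A18}, 5069 (2003), hep-ph/0304110.
\bibitem{CFKM1} J. Chiu, A. Fuhrer, R. Kelley and A.V. Manohar, Phys. Rev.
{\bf D80}, 094013 (2009), arXiv:0909.0012.
\bibitem{CFKM2} J. Chiu, A. Fuhrer, R. Kelley and A.V. Manohar, Phys. Rev.
{\bf D81}, 014023 (2010), arXiv:0909.0947.
\bibitem{FMCK} A. Fuhrer, A.V. Manohar, J. Chiu and R. Kelley, Phys. Rev.
{\bf D81}, 093005 (2010), arXiv:1003.0025.
\bibitem{LM} J.M. Lindert and L. Mai, arXiv:2604.14320.
\bibitem{HC} G.J. Gounaris and F.M. Renard, Phys. Rev. Lett. {\bf 94}, 131601
(2005), hep-ph/0501046.
\bibitem{SS} G.J. Gounaris and F.M. Renard, arXiv:1106.2707.
\bibitem{CFP} H.-C. Cheng, J.L. Feng and N. Polonsky, Phys. Rev. {\bf D56}, 6875
(1997), hep-ph/9706438.
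\bibitem{QCD} Z. Kunszt, A. Signer and Z. Tr\'ocs\'anyi, Nucl. Phys. {\bf B411},
397 (1994); Z. Bern, L. Dixon and D.A. Kosower, Nucl. Phys. {\bf B437}, 259 (1995).
\bibitem{ZZ} C. Zhang and S.-Y. Zhou, Phys. Rev. Lett. {\bf 125}, 201601 (2020),
arXiv:2005.03047.
\bibitem{SWI} M.T. Grisaru, H.N. Pendleton and P. van Nieuwenhuizen, Phys. Rev.
{\bf D15}, 996 (1977); M.T. Grisaru and H.N. Pendleton, Nucl. Phys. {\bf B124}, 81
(1977).
\end{thebibliography}

\end{document}
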